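\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}
\title{Upper and lower bounds for the extinction time of the Ricci flow
on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par Perelman [P2] proved that the Ricci flow with surgery becomes extinct
in finite time on every closed oriented three-manifold without aspherical
prime factors; another proof was given by Colding and Minicozzi [C-M].
Both proofs follow a min-max area $W,$ the width, and control its growth
by the minimum of the scalar curvature $R.$ For a homotopy sphere with
initial $R\ge -6,$ the resulting inequality bounds the extinction time by
$\frac14((1+W/2\pi)^4-1);$ see [C-M], and [Q-L-K-C, \S 2] for this form of
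the bound. As far as we know, the exponent four has not been improved, and
no example with superlinear extinction time has been given. For a general
manifold, the argument in [P2, 1.5] first waits until the topologically
nontrivial surgeries are over, and gives no bound in terms of the initial
metric.

\par In this note we show that four is not the right exponent. We bound
the extinction time by $(1+W/8)^{1/(3-e)}$ on every manifold without
aspherical factors, and we construct metrics on $\mathbb{S}^3$ whose
extinction time is at least a constant times $W^{2+\sqrt2}.$ Thus the
optimal exponent lies between
$$2+\sqrt2=3.414\ldots\qquad\text{and}\qquad \frac1{3-e}=3.549\ldots$$
We have not been able to close the remaining gap.

\par The upper bound uses the least area disk argument of Hamilton
[H2, \S 11] and the ramps of Altschuler and Grayson [A-G], as in [P2]. What
is new is that the loops move faster than by curve shortening, which lets
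us replace the scalar curvature bound by a pinching estimate. The examples
are made of an explicit expanding soliton, rolled up into a long thin tube.

\section{Extinction time and width}

\par {\bf 1.1 Theorem.} {\it Let $M$ be a closed connected oriented
three-manifold without aspherical prime factors, and let $g$ be a metric
on $M$ with $R\ge-6$ and width $W.$ Then the solution to the Ricci flow
with surgery starting from $g$ becomes extinct not later than at time
$$\Big(1+\frac W8\Big)^{\frac1{3-e}}.$$}

\par {\bf 1.2 Theorem.} {\it There is a constant $C$ such that for every
$T\ge1$ one can find a metric on $\mathbb{S}^3$ with $R\ge-6$ and
$W\le CT^{1-1/\sqrt2},$ for which the solution to the Ricci flow with
surgery, with any sufficiently small cutoff parameter, is not extinct at
time $T.$ In particular, the exponent in theorem 1.1 can not be made
smaller than $2+\sqrt2,$ even at the cost of a constant factor.}

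\par {\bf 1.3} Let us define the width. For a contractible lipschitz loop
$c$ in $(M,g)$ let $A(c,g)$ be the infimum of the areas of lipschitz disks
spanning $c.$ For a compact connected oriented surface $F$ with nonempty
boundary, let $N_F$ be the closed three-manifold obtained from
$F\times\mathbb{S}^1$ by collapsing each circle over $\partial F$ to a
point. A {\it sweepout} is a lipschitz map $c:F\times\mathbb{S}^1\to M$
such that the loops $c_p=c(p,\cdot)$ are constant for $p\in\partial F,$ and
the induced map $N_F\to M$ has nonzero degree. All the loops $c_p$ are then
contractible. We put
$$W(M,g)=\inf_c\ \sup_{p\in F}A(c_p,g),$$
where the infimum is over all sweepouts, with all possible $F.$ This is a
homological version of the width in [P2]. When $\pi_1M$ is finite, it does
not exceed the width of any nontrivial class in the group
$\pi_2(\Lambda M,M)$ considered there, since such classes correspond to
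sweepouts with $F$ a disk. Theorem 1.2 holds for that width as well,
because its proof uses a sweepout of degree one with $F$ a disk.

\par Under the assumption of theorem 1.1 sweepouts exist, so $W<\infty.$
Indeed, $\pi_1M$ is a free product of finite and infinite cyclic groups, so
a finite cover of $M$ has free fundamental group. This cover is a connected
sum of a homotopy sphere and $k\ge0$ copies of
$\mathbb{S}^2\times\mathbb{S}^1.$ It therefore admits a map of degree one
from the connected sum of these $k$ copies, which is $N_F$ for a disk $F$
with $k$ holes.

\par Note also that the loops of a sweepout can not all be very short.
Otherwise we could contract each of them to its base point, and the map
$N_F\to M$ would be homotopic to one that factors through $F.$

\par {\bf 1.4} By the Ricci flow with surgery we mean the flow with
$\delta$-cutoff of [P1, \S 4,5], for small $\delta,$ in the form worked out
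in [M-T]. (The normalization of the initial metric required there is
achieved by scaling, and we scale back afterwards. Round components are
kept until their curvature is large.) We use the following properties; see
[P1, 4.4] and [M-T, Theorem 13.2].

\par (a) The surgery times are discrete. As $t$ tends to a surgery time,
the metrics converge smoothly on the open set where the curvature stays
bounded. The points where the limit has $R\le\rho^{-2}$ are not affected by
the surgery, and $\rho\to0$ as $\delta\to0.$

\par (b) Each post-surgery component $X$ is obtained by attaching caps to
a compact domain $X_0$ in a pre-surgery component $Y,$ taken with the limit
metric. After scaling, each cap is as close as we like to a piece of a
standard model with nonnegative sectional curvature and with scalar
curvature bounded away from zero.

\par (c) There are disjoint half-necks in $Y,$ attached to the boundary
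spheres of $X_0,$ such that the identity of $X_0$ extends to a map of the
half-necks onto the caps. This map does not increase lengths, and it sends
the outer boundary sphere of each half-neck to the tip of its cap.

\par Theorem 1.1 follows from two lemmas. We write $\sec P$ for the
sectional curvature of a tangent plane $P,$ and $\tr_P\Ric$ for the trace
of the Ricci tensor on $P.$ In dimension three
$\tr_P\Ric=\frac12R+\sec P.$ Put
$$\beta=e-2=0.718\ldots,\quad \sigma=\frac{1-\beta}{\beta}=0.392\ldots,
\quad \kappa_0=2-2\sigma=1.215\ldots$$

\par {\bf 1.5 Lemma.} {\it On any solution to the Ricci flow with surgery
starting at time zero, for every $t>0$ and every tangent plane $P,$
$$\tr_P\Ric-\kappa_0\sec P\ge-\frac\beta t.$$}

\par The usual bound $R\ge-\frac3{2t}$ is the same inequality with
$(1,\frac34)$ in place of $(\kappa_0,\beta).$ The point is that
$\beta<\frac34.$ The lemma is proved in \S 2.

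\par {\bf 1.6 Lemma.} (cf. [P2, 1.2]) {\it Let $g^t,\ t\in[t_0,t_1],$ be a
smooth solution to the Ricci flow on a closed connected oriented
three-manifold $M$ that admits a sweepout. Suppose that
$\tr_P\Ric-\kappa\sec P\ge-b(t)$ for all tangent planes $P,$ where
$\kappa>0$ is a constant and $b$ is continuous. Let $w$ solve
$$\frac{d}{dt}w=-2\pi\kappa+b(t)w,\qquad w(t_0)=W(M,g^{t_0}).$$
Then $W(M,g^{t_1})\le w(t_1);$ in particular, $w(t_1)\ge0.$}

\par The proof is in \S 3; here is the reason to expect the statement. Let
an embedded loop, spanned by a least area disk $D,$ move with velocity
$\kappa$ times its curvature vector. By the Gauss-Bonnet theorem and the
Gauss equation, the area of $D$ changes at the rate
$$-\int_D\tr_{TD}\Ric-\kappa\int_{\partial D}k_g\ \le\
-2\pi\kappa-\int_D(\tr_{TD}\Ric-\kappa\sec TD).$$
So the speed of the loop can be matched to the available pinching estimate.

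\par {\bf 1.7} {\it Proof of theorem 1.1.} First consider a surgery time
$\bar t,$ and let $X,Y$ be as in 1.4(b). Extend the map of 1.4(c) to all of
$Y,$ by mapping the rest of $Y$ smoothly into an arc that passes through
the tips of all the caps of $X.$ We get a lipschitz map $Y\to X$ of degree
one. The part sent to the arc contributes no area, so as a map from
$(Y,g^t)$ it increases areas at most by a factor that tends to one as
$t\uparrow\bar t.$ It takes sweepouts to sweepouts, and hence
\begin{equation}
W(X,g^{\bar t})\le\liminf_{t\uparrow\bar t}W(Y,g^t).
\end{equation}
This holds for every component $X,$ whatever the topology of the surgery.

\par The maximum principle and 1.4(b) give $R\ge-6/(1+4t).$ So for $t\le1$
we can apply lemma 1.6 between surgeries with $\kappa=1$ and $b=3/(1+4t).$
Together with (1), this shows that every component at time one has width
at most $5^{3/4}W.$ For $t\ge1$ lemma 1.5 allows us to take
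$\kappa=\kappa_0$ and $b=\beta/t.$ Following the ancestors of any component
$X$ that is present at time $t\ge 1,$ we obtain
$$0\le t^{-\beta}W(X,g^t)\le5^{3/4}W-\frac{2\pi\kappa_0}{1-\beta}
\,(t^{1-\beta}-1).$$
Since $5^{3/4}(1-\beta)/(2\pi\kappa_0)=0.123\ldots<\frac18$ and
$1-\beta=3-e,$ we get $t^{3-e}\le1+W/8,$ as claimed.

\par {\bf 1.8} {\it Remark.} Theorem 1.1 applies to every metric after
scaling: if $R\ge-6/a$ with $a>0,$ then the extinction time is at most
$a(1+W/8a)^{1/(3-e)}.$ Some dependence on the curvature is necessary.
Indeed, multiplying the metrics of theorem 1.2 by $T^{-1},$ we get metrics
on $\mathbb{S}^3$ of arbitrarily small width whose solutions survive until
time one.

\section{The pinching estimate}

\par In this section we prove lemma 1.5 by the method of Hamilton
[H2, \S 4] and Ivey [I]. For other variants of their estimate see [C-X-Z].

\par {\bf 2.1} Let $\la\ge\mu\ge\nu$ be the eigenvalues of the curvature
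operator, normalized so that $R=\la+\mu+\nu$ and $\la=2\max\sec.$ Fix
$\eta>0.$ In an evolving orthonormal frame, and with $\log(t+\eta)$ as the
time variable, the operator $(t+\eta)\Rm$ satisfies a heat equation whose
reaction term acts on the eigenvalues by
\begin{equation}
\dot\la=\la+\la^2+\mu\nu,\quad \dot\mu=\mu+\mu^2+\la\nu,\quad
\dot\nu=\nu+\nu^2+\la\mu.
\end{equation}
This system preserves the order of the eigenvalues. By Hamilton's maximum
principle [H1, \S 4], if a closed convex $O(3)$-invariant set of operators
is preserved by (2), then on a closed manifold the condition that
$(t+\eta)\Rm$ belongs to it is preserved by the Ricci flow. We shall build
such a set from an orbit of (2) that issues from the hyperbolic point
$\la=\mu=\nu=-\frac12.$

\par {\bf 2.2} For $y\in[0,1]$ let
$$G(y)=\frac{e^y-1-y}{y^2}=\sum_{k\ge0}\frac{y^k}{(k+2)!}
=\int_0^1(1-u)e^{uy}du,\qquad \la(y)=(y-1)G(y).$$
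Then $yG'=1+(y-2)G,$ and
$$G(0)=\tfrac12,\quad G'(0)=\tfrac16,\quad G(1)=\beta,\quad
G'(1)=1-\beta,\quad G''(1)=3\beta-2.$$
Comparing the Taylor coefficients we see that $G\le3G'.$ The integral
formula shows that $G'$ is logarithmically convex, so
$G''/G'\le G''(1)/G'(1)<\frac23.$ Therefore the function
$d\la/dG=y-1+G/G'$ has positive derivative $2-GG''/(G')^2,$ and it
increases from $2$ to $1/\sigma.$ Thus $f(\la(y))=G(y)$ defines a concave
function $f$ on $[-\frac12,0],$ whose slope decreases from $\frac12$ to
$\sigma.$ Extend it by the tangent lines:
$$f(\la)=\tfrac34+\tfrac12\la\ \ (\la\le-\tfrac12),\qquad
f(\la)=\beta+\sigma\la\ \ (\la\ge0).$$

\par We claim that for all $\la$
\begin{equation}
Q(\la):=-f+f^2-\la f+f'\cdot(\la+\la^2+f^2)\ge0.
\end{equation}
On $[-\frac12,0]$ the differential equation for $G$ gives
$f-f^2+\la f=yG\frac{dG}{dy}$ and $\la+\la^2+f^2=yG\frac{d\la}{dy},$ so
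$Q=0.$ For $\la\le-\frac12$ we compute $Q=\frac38(\la+\frac12)^2.$ For
$\la\ge0,$ using $\beta(1+\sigma)=1,$ we compute
$Q=(2\sigma-\beta)\la+\sigma^2(1+\sigma)\la^2,$ and $2\sigma>\beta.$

\par {\bf 2.3} Let $\mathcal{K}$ be the set of operators for which
$\Phi:=\mu+\nu+2f(\la)\ge0.$ We have $\Phi=R-(\la-2f(\la)).$ The function
$\la-2f(\la)$ is convex and nondecreasing, and the largest eigenvalue is a
convex function of the operator, so $\mathcal{K}$ is convex. Along a
solution of (2) write $\mu=-m+d,\ \nu=-m-d.$ Then
$$\dot\Phi=2\big(-m+m^2-\la m+f'\cdot(\la+\la^2+m^2)\big)+2(1-f')d^2.$$
Since $m=f(\la)-\frac12\Phi$ and $f'\le\frac12,$ it follows from (3) that
$\dot\Phi\ge-\mathrm{const}\cdot|\Phi|$ on compact time intervals. Hence
$\mathcal{K}$ is preserved by (2).

\par The set $\mathcal{K}$ contains a neighborhood of zero, so for small
$\eta$ the condition $(t+\eta)\Rm\in\mathcal{K}$ holds at $t=0.$ It also
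contains the cone $\{\mu+\nu+2\sigma\la\ge0\},$ on which $\la\ge0.$ By
1.4(b), the curvature operators on the surgery caps lie in this cone. So the
condition holds at all times. Let $\eta\to0,$ and use the inequality
$f(\la)\le\beta+\sigma\la,$ which follows from concavity. For the
eigenvalues of $\Rm$ we obtain
$$R-(\kappa_0-1)\la=\mu+\nu+2\sigma\la\ge-2\beta/t.$$
As $\kappa_0>1$ and $2\sec P\le\la,$ this proves lemma 1.5.

\section{Proof of lemma 1.6}

\par We regularize the flow of loops by ramps, as in [A-G] and
[P2, \S 2,3]. However, we span the ramps themselves by minimal disks, in
$M\times\mathbb{R}^2.$ This gives estimates that are uniform over the
family, so we need not pass to a limit flow.

\par {\bf 3.1} Fix a small $\xi>0$ and a sweepout $c$ with
$A(c_p,g^{t_0})\le w(t_0)+\xi$ for all $p.$ We may assume that $c$ is
smooth. Indeed, we can make the loops constant near $\partial F$ and then
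mollify; the old and the new loops are uniformly close and have bounded
lengths, so they bound annuli of small area. Below, $C_0$ denotes constants
depending only on $g^t,\kappa,b.$ The constants $C$ may also depend on the
sweepout, but not on $p$ or on the parameter $\e\in(0,1).$

\par Let $\mathbb{S}^1_\e\subset\mathbb{R}^2$ be the circle of radius $\e.$
Consider the curve $x\mapsto(c_p(x),\e e^{ix})$ in $M\times\mathbb{S}^1_\e,$
and let it move with velocity $\kappa H,$ where $H$ is its curvature vector
in the product of $g^t$ and the metric of the circle. Call the resulting
curves $\Gamma_p^t.$ Let $S$ be the unit tangent vector and $k=|H|,$ and
let $u$ be the component of $S$ along $\mathbb{S}^1_\e.$ Primes will denote
derivatives with respect to arclength $s.$ The computations of
[P2, 2.1, 2.3], with the factor $\kappa$ inserted, read
\begin{gather}
\partial_t\,ds=-(\kappa k^2+\Ric(S,S))\,ds,\qquad
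\partial_tu=\kappa u''+(\kappa k^2+\Ric(S,S))u,\\
\partial_tk^2\le\kappa(k^2)''-2\kappa|(\nabla_SH)^\perp|^2+2\kappa k^4
+C_0(k^2+k).
\end{gather}
By (4), $u$ stays positive and bounded away from zero. By (5), the function
$q=\sqrt{1+k^2}$ satisfies $\partial_tq\le\kappa(q''+k^2q)+C_0q.$ The
maximum principle then shows that $q/u,$ and hence $k,$ stays bounded. So
the solution exists on all of $[t_0,t_1].$

\par Since $u>0,$ the curves $\Gamma_p^t$ are graphs of loops $c_p^t$ in
$M;$ in particular, they are embedded. These loops solve the strictly
parabolic system
$\partial_tc=\kappa(\e^2+|\partial_xc|^2)^{-1}\nabla_x\partial_xc,$ so they
depend smoothly on $p,$ and constant loops stay constant. Thus $c^t$ is a
sweepout for every $t.$

\par {\bf 3.2} Fix $p.$ By (4), the length $L$ of $\Gamma^t_p$ satisfies
$\frac d{dt}L\le C_0L-\kappa\int k^2ds.$ Therefore
$$L\le C,\qquad \int_{t_0}^{t_1}\!\!\int k^2\,ds\,dt\le C.$$
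If $L\le\xi$ at some time, then $L\le C_0\xi$ at time $t_1.$ In the rest of
3.2 and in 3.3 we assume instead that $L>\xi$ at all times, and we take
$\e\le\xi^2.$

\par We have $\int u\,ds=2\pi\e$ and $|u'|\le k.$ On an arc of length
$\sqrt\e$ the mean value of $u$ is at most $2\pi\sqrt\e,$ and its
oscillation is at most $\e^{1/4}(\int k^2ds)^{1/2}.$ Hence
\begin{equation}
\int_{t_0}^{t_1}\max u\ dt\le C\e^{1/4}.
\end{equation}

\par {\bf 3.3} Regard $\Gamma_p^t$ as a contractible embedded curve in
$M\times\mathbb{R}^2,$ and let $a(t)$ be the infimum of the areas of disks
spanning it there. The function $a$ is locally lipschitz. Shrinking the
circle radially and projecting to $M,$ respectively, we see that
\begin{equation}
a(t_0)\le A(c_p,g^{t_0})+C\e,\qquad A(c_p^{t_1},g^{t_1})\le a(t_1).
\end{equation}

\par By Morrey [M] and Heinz-Hildebrandt [He-Hi], the area $a(t)$ is
attained by a conformal minimal disk $D,$ which is smooth up to the boundary
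and immersed away from finitely many branch points. Let $n$ be its inward
conormal. Extend the motion of the curve to an ambient isotopy and apply it
to $D.$ The first variation formula bounds the upper right derivative of
$a$:
$$\frac{d^+}{dt}a\le-\int_D\tr_{TD}\Ric-
\kappa\int_{\partial D}\langle H,n\rangle\,ds.$$
The curvature vector of our curve in $M\times\mathbb{R}^2$ differs from $H$
by a vector of length $u^2/\e,$ and $\int(u^2/\e)\,ds\le2\pi\max u.$ In the
Gauss-Bonnet formula for $D$ the branch points, interior or boundary, only
add to $2\pi;$ also, the intrinsic curvature of $D$ does not exceed
$\sec TD.$ Therefore
$$\int_{\partial D}\langle H,n\rangle\,ds\ge
\int_{\partial D}k_g\,ds-2\pi\max u\ge2\pi-\int_D\sec TD-2\pi\max u.$$

\par Let $z$ be the projection to $\mathbb{R}^2.$ The function
$\tr_P\Ric-\kappa\sec P$ on the tangent planes of $M\times\mathbb{R}^2$ is
smooth, invariant under translations of $\mathbb{R}^2,$ and at least $-b$
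on the planes tangent to $M.$ So on $TD$ it is at least $-b-C_0|\nabla z|,$
where the gradient is taken along $D.$ Now $z$ is harmonic on $D,$ and
$|z|=\e$ on the boundary, whence $\int_D|\nabla z|^2\le\e L$ and
$\int_D|\nabla z|\le(\e La)^{1/2}.$ Altogether,
$$\frac{d^+}{dt}a\le-2\pi\kappa+ba+C\sqrt\e\,(1+a)+2\pi\kappa\max u.$$
By (6), (7) and the Gronwall inequality,
$A(c_p^{t_1},g^{t_1})\le w(t_1)+C_0\xi+C\e^{1/4}$ for small $\e.$

\par {\bf 3.4} We conclude that, for $\e$ small enough, every loop of the
sweepout $c^{t_1}$ either has length at most $C_0\xi,$ or satisfies
$A\le w(t_1)+C_0\xi.$ If $w(t_1)$ were negative, then for small $\xi$ all
the loops would be short, contrary to 1.3. So $w(t_1)\ge0.$ Since the short
loops bound disks of area at most $C_0\xi^2,$ letting $\xi\to0$ we get
$W(M,g^{t_1})\le w(t_1).$ This proves lemma 1.6, and with it theorem 1.1.

\section{Propagation of curvature into thin regions}

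\par Pseudolocality fails in collapsed regions: on a surface, a cap of size
$r$ runs along a thin cylinder with speed about $1/r,$ as the cigar soliton
does (cf. [G-T]). For the examples we need to know that in dimension three
nothing can run faster. We use the notation of [P1]: $B(y,t,r)$ is a ball
at time $t,$ and $P(y,t,r,-r^2)=B(y,t,r)\times[t-r^2,t].$

\par {\bf 4.1} The following is the case $A=10$ of [P1, 6.3(c)] (see also
[K-L, \S 84]), with the bound on $R$ converted into a bound on $|\Rm|$ by
the pinching estimate.

\par {\it There are constants $K\ge1$ and $\bar r\in(0,\frac12)$ with the
following property. Fix an initial metric and a time $T,$ and let $\delta$
be sufficiently small on $[0,T].$ Suppose that $r^2/\bar r^2\le t\le T,$
that the solution is defined on $P(y,t,r,-r^2)$ and satisfies
$|\Rm|\le\frac13r^{-2}$ there, and that $\vol B(y,t,r)\ge r^3/10.$ Then
$|\Rm|\le Kr^{-2}$ on $B(y,t,10r).$}

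\par {\bf 4.2 Lemma.} {\it There are constants $c_0\in(0,1)$ and $v$ with
the following property. Let $\Lambda,r>0,$ with $\Lambda r^2$ sufficiently
small, and put $\tau=c_0/\Lambda,\ D=2v\tau/r.$ Consider a solution to the
Ricci flow with surgery, with $\delta$ sufficiently small depending on the
initial metric, on $r$ and on $t_0+\tau.$ Assume that

\par (a) the solution is defined on
$B(x_0,t_0,D+r)\times[\max(0,t_0-r^2),t_0]$ and has $|\Rm|\le\Lambda$
there, and $\vol B(y,t_0,r/2)\ge r^3/8$ for all $y\in B(x_0,t_0,D);$

\par (b) at the times $t\in[t_0,t_0+\tau]$ with $t\le r^2/\bar r^2,$ if
there are any, $|\Rm|\le r^{-2}$ everywhere.

\par Then the solution is defined at $x_0$ on $[t_0,t_0+\tau],$ and
$|\Rm|\le7\Lambda$ there.}

\par {\it Proof.} Scale so that $r=1;$ then $\Lambda$ is small and $\tau$
is large. Let $d$ be the distance from $x_0$ at time $t,$ let
$D_t=D-v(t-t_0)\ge v\tau,$ and let $\Omega_t=\{d\le D_t\}.$ Fix $N\ge1$
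with $4Ke^{-N}\le\frac16,$ and consider the barrier
$$\Psi=\psi+E,\qquad\psi=2\Lambda e^{(t-t_0)/\tau},\qquad
E=4Ke^{-ND_t}\cosh Nd.$$
We have $\psi\le6\Lambda\le\frac16$ and
$2Ke^{N(d-D_t)}\le E\le4Ke^{N(d-D_t)}.$ Thus $\Psi\le5K$ on $\Omega_t,$
$\Psi\le\frac13$ where $d\le D_t-1,$ and $\Psi>2K$ where $d=D_t.$

\par We claim that $|\Rm|<\Psi$ on $\Omega_t$ for all
$t\in[t_0,t_0+\tau].$ This is true at $t_0.$ As long as $|\Rm|\le\Psi,$ no
surgery affects $\Omega_t,$ by 1.4(a). So it suffices to rule out a first
time $t$ at which $|\Rm|=\Psi$ at some point $z\in\Omega_t.$

\par Take $c_0\le1/600$ and $v\ge800K.$ Up to time $t,$ integration of the
Ricci curvature along minimal geodesics from $x_0$ gives, inside our balls,
$$|\partial_td|\le2(6\Lambda D+4K/N)\le v/2.$$
Therefore at a fixed point $d-D_t$ increases at a rate at least $v/2,$ and
the sets $\Omega_t$ are decreasing. At each point of $\Omega_t$ we then have
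$\int_{t_0}^t\Psi\le6c_0+8K/v\le1/50,$ so the lengths of tangent vectors
have changed at most by the factor $e^{1/25}.$

\par Suppose that $d(z)=D_t.$ If $t\le\bar r^{-2},$ then (b) gives
$|\Rm|(z)\le1<\Psi.$ Otherwise take the point $y$ with $d(y)=D_t-2$ on a
minimal geodesic from $x_0$ to $z.$ By the previous paragraph and (a), we
have $|\Rm|\le\frac13$ on $P(y,t,1,-1).$ Moreover, $B(y,t,1)$ contains
$B(y,t_0,\frac12),$ and so has volume at least $e^{-3/25}/8>1/10.$ Now 4.1
gives $|\Rm|(z)\le K<\Psi,$ a contradiction.

\par Suppose that $d(z)<D_t.$ Since
$(\partial_t-\triangle)|\Rm|\le C_1|\Rm|^2$ with a universal $C_1,$ at the
touching point we must have
$$(\partial_t-\triangle)\Psi\le C_1\Psi^2\le12C_1\Lambda\psi+8C_1KE.$$
Here, as usual, if $z$ is a cut point of $x_0,$ we replace $d$ by Calabi's
smooth upper barrier. On the other hand, $|\Rm|\le5K$ on $\Omega_t,$ so the
laplacian comparison theorem gives $\triangle E\le C_2E$ with
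$C_2=C_2(N,K).$ Hence
$$(\partial_t-\triangle)\Psi\ge\psi/\tau+(Nv/2-C_2)E.$$
This is a contradiction if we choose $c_0<1/(12C_1)$ and
$v\ge2C_2+16C_1K.$

\par The claim is proved. At $x_0$ it gives
$|\Rm|\le6\Lambda+4Ke^{-Nvc_0/\Lambda},$ which is at most $7\Lambda$ when
$\Lambda$ is small.

\section{Proof of theorem 1.2}

\par {\bf 5.1} Consider metrics of the form $ds^2+m(s)(dx^2+dy^2).$ Put
$h=m'/m,$ where primes are derivatives with respect to the arclength $s.$
The sectional curvatures of the coordinate planes are $-\frac14h^2$ and
(twice) $-\frac12h'-\frac14h^2,$ so $R=-2h'-\frac32h^2.$ The Ricci flow
preserves this class of metrics, and takes the form
$$\partial_tm=m'',\qquad\partial_t\,ds=(h'+\tfrac12h^2)\,ds.$$
Consequently,
\begin{equation}
\partial_th=h''+hh'-\tfrac12h^3,\qquad
\partial_t(h')=h'''+hh''-2h^2h'.
\end{equation}

\par Let $\gamma=1/\sqrt2,$ and let $g_*$ be the metric on $\mathbb{R}^3$
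with $m=(\cosh\gamma s)^{1/\gamma}.$ Then $h=\tanh\gamma s$ and
$h'=\gamma(1-h^2).$ For the complete vector field
$$Z=(1-\gamma)\big(h\,\partial_s-\tfrac12(x\partial_x+y\partial_y)\big)$$
we have $-2\Ric=g_*+\mathcal{L}_Zg_*.$ Indeed, the two components of this
equation are
$$2h'+h^2=1+2(1-\gamma)h',\qquad h'+h^2=\gamma+(1-\gamma)h^2;$$
the second is clear, and the first holds because $2\gamma^2=1.$ So $g_*$ is
an expanding soliton. (Three-dimensional solitons that are not gradient
were studied by Baird and Danielo [B-D], and we do not claim that this one
is new.) If $\phi$ is the flow of $Z,$ the corresponding solution is
$(1+t)\phi_{\log(1+t)}^*g_*.$ Its coefficient $m$ satisfies
\begin{equation}
m\ge(1+t)^\gamma.
\end{equation}
This growth of area is the source of the exponent
$1/(1-\gamma)=2+\sqrt2.$

\par {\bf 5.2} Next we make the soliton periodic in $s.$ Fix a smooth
nonincreasing function $\chi,$ equal to one on $(-\infty,0]$ and to zero on
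$[1,\infty).$ For large $L$ put
$$h_0(s)=\chi(|s|-L)\tanh\gamma s,\qquad m_0(s)=\exp\int_0^sh_0,$$
and identify the ends of the interval $|s|\le L+2.$ Let $\hat g^t$ be the
solution on $\mathbb{R}^2\times\mathbb{S}^1$ with initial coefficient
$m_0,$ and let $\hat m$ be its coefficient; from now on $s$ is the fixed
coordinate on the circle. By (8) and the maximum principle, $\max|h|$ and
$\max|h'|$ do not increase. So $\hat g^t$ exists for all $t\ge0,$ and its
curvature is at most $\Lambda/2$ for some $\Lambda\ge1$ independent of $L.$

\par Given $T\ge1,$ we can choose $L$ so that
\begin{equation}
\hat m\ge\tfrac12(1+t)^\gamma\qquad\text{for }0\le t\le T+1.
\end{equation}
Indeed, take $s_0$ with $(\cosh\gamma s_0)^{1/\gamma}\ge(T+2)^\gamma.$ As
$L\to\infty,$ the solutions $\hat g^t$ converge on compact sets to the
soliton solution. This follows from Shi's derivative estimates and the
uniqueness of complete solutions with bounded curvature [C-Z]. So for large
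$L$ the estimate (9) gives (10) on $|s|\le s_0.$ On the rest of the circle
it follows from the minimum principle for the equation $\partial_tm=m''.$
We fix such an $L.$

\par {\bf 5.3} Now we construct the metric on $\mathbb{S}^3.$ It depends on
a number $\ell\ge1,$ to be chosen in terms of $T,$ and on a small $\e>0.$
Make $y$ periodic with period $\e,$ and consider the metric
$$ds^2+m_0(s)^{\alpha(x)}(dx^2+dy^2),\qquad|x|\le\ell/\e+X+1,$$
where $\alpha=1$ for $|x|\le\ell/\e,$ and $\alpha$ goes down to zero as
$|x|$ goes from $\ell/\e$ to $\ell/\e+X.$ We have $|h_0|\le1$ and
$h_0'\le\gamma(1-h_0^2).$ So for constant $\alpha\in[0,1]$ the scalar
curvature is $-2\alpha h_0'-\frac32\alpha^2h_0^2\ge-\frac32.$ Therefore we
can choose $X,$ depending only on $L,$ and a slowly varying $\alpha,$ so
that $R\ge-6.$

\par Near its two boundary tori our metric is a flat product. Fix a
rotationally symmetric disk of nonnegative curvature, cylindrical near its
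boundary. Using scaled copies of this disk, attach a solid torus
$\mathbb{D}^2\times\mathbb{S}^1$ with the product metric at each end, so
that the $y$-circle bounds at the left end and the $s$-circle bounds at the
right end. The result is a metric $g$ on $\mathbb{S}^3$ with $R\ge-6.$ For
small $\e$ it has $|\Rm|\le\mathrm{const}\cdot\e^{-2},$ with a universal
constant.

\par Translations in $y$ define a circle action, whose fixed set is the
core of the left solid torus and whose orbit space is a disk. The orbits
form a sweepout of degree one. Each orbit can be contracted through orbits:
first move it to $s=0$ in the middle part, then along $s=0$ to the left
end, and then to the core. Along $s=0$ we have $m_0=1,$ and the orbits have
length $\e.$ All the other motions sweep area at most $C(L)\e.$ Hence for
small $\e$
\begin{equation}
W(\mathbb{S}^3,g)\le2\ell+1.
\end{equation}

\par {\bf 5.4} Let $g^t$ be a solution to the Ricci flow with surgery
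starting from $g.$ With $c_0,v$ from 4.2 and $\Lambda$ from 5.2, put
$$\tau=c_0/\Lambda,\qquad t_j=j\tau,\qquad m_j=\tfrac12(1+t_j)^\gamma,
\qquad r_j=c\,\e\sqrt{m_j}$$
for $0\le j\le n=\lceil T/\tau\rceil.$ Here $c\le1/10$ is a universal
constant, so small that $g^t$ is smooth and has $|\Rm|\le r_0^{-2}$
everywhere for $t\le r_0^2/\bar r^2.$ Such a constant exists by the
curvature bound in 5.3 and the doubling time estimate. Put
$C_3=14v\tau/c,$ and
$$\ell=1+\sum_{i<n}\frac{C_3}{m_i},\qquad
\ell_j=\ell-\sum_{i<j}\frac{C_3}{m_i},\qquad U_j=\{|x|\le\ell_j/\e\}.$$
Since $\tau$ and $C_3$ are universal, $\ell\le CT^{1-\gamma}$ with a
universal $C.$ Since $\ell_n=1,$ the set $U_n$ is not empty. In view of
(11), the theorem follows from the case $j=n$ of the next statement.

\par {\it If $\e$ is small, and $\delta$ is sufficiently small depending on
$\e,$ then $g^t$ is defined on $U_j\times[0,t_j].$ Its $C^2$-distance from
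$\hat g^t$ on this set tends to zero as $\e\to0.$}

\par This is trivial for $j=0.$ Assume it for some $j<n,$ and let
$$U'=\{|x|\le(\ell_j-C_3/2m_j)/\e\}.$$
We apply lemma 4.2 with $t_j$ as the initial time, $r=r_j,$ and any
$x_0\in U'.$ By (10), at time $t_j$ we have $|\nabla x|\le2/\sqrt{m_j}$ on
$U_j.$ For small $\e$ we have $D+r_j\le3v\tau/r_j,$ so along a curve of
length $D+r_j$ in $U_j$ the coordinate $x$ changes by at most
$6v\tau/(c\e m_j)<C_3/(2\e m_j).$ Hence $B(x_0,t_j,D+r_j)\subset U_j,$ and
the curvature bound in 4.2(a) holds by the induction hypothesis. The
$y$-circles have length at least $\e\sqrt{m_j}\ge10r_j$ in $\hat g^{t_j},$
and the metric $\hat g^{t_j}$ on $\mathbb{R}^2\times\mathbb{S}^1$ does not
depend on $\e.$ So for small $\e$ the balls of radius $r_j/2$ are almost
euclidean, which gives the volume bound. The assumption 4.2(b) holds for
$j=0$ by the choice of $c,$ and is vacuous for $j\ge1$ when $\e$ is small.
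We conclude that $g^t$ is defined on $U'\times[0,t_{j+1}]$ and has
$|\Rm|\le7\Lambda$ there.

\par Now take any sequence of such solutions with $\e\to0,$ and any points
in $U_{j+1}.$ Pass to the cover where $y\in\mathbb{R},$ and translate in
$x$ and $y$ so that these points lie over the origin of $\mathbb{R}^2.$ The
range of $x$ in $U'$ exceeds that in $U_{j+1}$ by $C_3/(2\e m_j)$ on each
side, and this tends to infinity. So we get solutions on domains exhausting
$\mathbb{R}^2\times\mathbb{S}^1,$ all with the initial metric $\hat g^0$
and with $|\Rm|\le7\Lambda.$ By Shi's local estimates, a subsequence
converges smoothly on compact subsets of
$\mathbb{R}^2\times\mathbb{S}^1\times[0,t_{j+1}]$ to a complete solution
with bounded curvature, starting from $\hat g^0.$ By [C-Z] the limit is
$\hat g^t.$ This proves the statement for $j+1,$ and completes the proof of
theorem 1.2.

\section*{References}

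\par [A-G] S.Altschuler, M.Grayson, Shortening space curves and flow
through singularities. Jour. Diff. Geom. 35 (1992), 283-298.
\par [B-D] P.Baird, L.Danielo, Three-dimensional Ricci solitons which
project to surfaces. J. Reine Angew. Math. 608 (2007), 65-91.
\par [C-M] T.H.Colding, W.P.Minicozzi II, Estimates for the extinction time
for the Ricci flow on certain 3-manifolds and a question of Perelman.
arXiv:math/0308090; Width and finite extinction time of Ricci flow.
arXiv:0707.0108.
\par [C-X-Z] B.-L.Chen, G.Xu, Z.Zhang, Local pinching estimates in 3-dim
Ricci flow. arXiv:1206.1814.
\par [C-Z] B.-L.Chen, X.-P.Zhu, Uniqueness of the Ricci flow on complete
noncompact manifolds. Jour. Diff. Geom. 74 (2006), 119-154.
\par [G-T] G.Giesen, P.M.Topping, Ricci flows with bursts of unbounded
curvature. Comm. Partial Diff. Eq. 41 (2016), 854-876.
\par [H1] R.S.Hamilton, Four-manifolds with positive curvature operator.
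Jour. Diff. Geom. 24 (1986), 153-179.
\par [H2] R.S.Hamilton, Non-singular solutions of the Ricci flow on
three-manifolds. Commun. Anal. Geom. 7 (1999), 695-729.
\par [He-Hi] E.Heinz, S.Hildebrandt, Some remarks on minimal surfaces in
Riemannian manifolds. Comm. Pure Appl. Math. 23 (1970), 371-377.
\par [I] T.Ivey, Ricci solitons on compact three-manifolds. Diff. Geom.
Appl. 3 (1993), 301-307.
\par [K-L] B.Kleiner, J.Lott, Notes on Perelman's papers. Geom. Topol. 12
(2008); arXiv:math/0605667.
\par [M] C.B.Morrey, The problem of Plateau on a riemannian manifold. Ann.
Math. 49 (1948), 807-851.
\par [M-T] J.Morgan, G.Tian, Ricci flow and the Poincar\'e conjecture. Clay
Math. Monographs 3, Amer. Math. Soc., 2007.
\par [P1] G.Perelman, Ricci flow with surgery on three-manifolds.
arXiv:math/0303109.
\par [P2] G.Perelman, Finite extinction time for the solutions to the Ricci
flow on certain three-manifolds. arXiv:math/0307245.
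\par [Q-L-K-C] Z.Qin, Y.Liao, A.Khaitan, B.Chow, A Lean formalization of
the Hamilton-Perelman proof of the three-dimensional Poincar\'e conjecture.
arXiv:2609.33842.

\end{document}
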